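\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[round]{natbib}

\newtheorem{assumption}{Assumption}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{example}{Example}
\newcommand{\vt}{\vartheta}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\II}{\mathbb{I}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\tO}{\widetilde{O}}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\tr}{tr}

\title{\textbf{Validity of the Unrestricted Bootstrap Likelihood Ratio Test for the Order of Multivariate Normal Mixture Models}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The number of components in a normal mixture is commonly tested by calibrating the likelihood ratio statistic with a parametric bootstrap, following McLachlan (1987). Existing justifications restrict the parameter space so that the statistic has a limit distribution. This paper proves that the bootstrap test has asymptotically exact size with no restriction on the mixing weights or the means, although the statistic then diverges. The result holds in every dimension and for testing $M_0$ against $M_1$ components for any $M_1>M_0\geq1$. It covers homoscedastic mixtures, and heteroscedastic mixtures whose likelihood is made bounded by an eigenvalue floor, an eigenvalue ratio bound, or a fixed penalty. Alternatives with infinite Fisher information are included. The error in the rejection probability is $O(n^{-\kappa})$ for some $\kappa>0$, and $O(\exp(-\kappa\sqrt{\log n}))$ in the penalized case. We also show that the test is consistent and that sequential testing recovers the number of components.
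\end{abstract}

\section{Introduction}

Normal mixtures are a basic tool for clustering and for modeling unobserved heterogeneity, and the first question in most applications is how many components the data require. A standard answer is to compute the likelihood ratio test statistic (LRTS) and compare it with its values on samples simulated from the fitted null model. This procedure goes back to \citet{aitkin81} and \citet{mclachlan87}. See \citet{feng96}, \citet{mclachlan00} and \citet{nylund07} for discussion and simulation evidence.

Asymptotic theory has not covered this procedure in general. The limit theorems of \citet{dacunha99}, \citet{liu03} and \citet{azais09} need a Donsker class of normalized scores, and normal mixtures violate this requirement in two ways. When the means are unrestricted, the LRTS diverges under the null hypothesis \citep{hartigan85}. When the covariance matrices may differ, the score of a component with vanishing weight can have infinite variance \citep{chenli09}. The bootstrap is no automatic remedy, since it can fail for likelihood ratio tests in singular models \citep{drton11}.

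\citet{ks19} obtain limit distributions for multivariate normal mixtures by avoiding both difficulties. For $M_0$ against $M_0+1$ components, they treat the homoscedastic LRTS on a compact parameter space and the heteroscedastic LRTS with weights bounded away from zero. Building on \citet{chenli09} and \citet{chenlifu12}, they construct an EM test with the same limit as the latter statistic. They prove bootstrap validity for these two heteroscedastic tests when $M_0=1$ and indicate that larger $M_0$ is similar. The part of the null hypothesis on which a weight vanishes is set aside in their heteroscedastic analysis because of its infinite Fisher information.

This paper shows that the bootstrap is valid for the unrestricted LRTS. The weights range over the closed simplex, the means range over $\RR^d$, and the alternative may have any fixed number of extra components. In the heteroscedastic case we impose only one of the usual devices that keep the likelihood bounded. The null rejection probability converges to the nominal level, and without a penalty it does so at a polynomial rate. To our knowledge, validity was not known for any $M_0\geq2$ with unrestricted means, even for univariate homoscedastic mixtures.

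The proof uses neither a limit distribution nor a quadratic approximation of the alternative log-likelihood. We first couple samples from two nearby null parameters so that their statistics differ by a negative power of $n$. We then show that the LRTS is unlikely to fall in any interval that short. The second step uses integration by parts in the observations, together with the fact that a large likelihood ratio between two normal mixtures cannot be flat at every data point.

Among earlier results, \citet{gu18} prove bootstrap validity for testing homogeneity against nonparametric mixtures when the score process converges weakly. Their device of shifting the mixing measure along with the null parameter is a precursor of our Lemma \ref{L-shift}. \citet{zhang25} obtain limits under finite mixture nulls for bounded means and known variance. For unbounded means, \citet{bickel93} and \citet{liu04} derive a Gumbel limit in a univariate model with a known null density. The split likelihood ratio test of \citet{wasserman20} controls the level in great generality, but in that univariate model its null rejection probability tends to zero \citep{shi24}. The strategy of replacing a limit law by coupling and anti-concentration comes from \citet{cck14}. Their anti-concentration inequality, like that of \citet{belloni24} for a difference of maxima, concerns Gaussian processes. Ours applies directly to the likelihood.

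Section 2 defines the models and the statistic. Section 3 states the coupling and anti-concentration results. Section 4 gives the main result, Proposition \ref{P-boot}, and Section 5 treats power and order selection. The propositions are proved in Appendix A from the lemmas in Appendices B--D.

The following notation is used throughout. The Euclidean norm of a vector, or of the entries of a matrix, is $|\cdot|$, and $B(x,r)$ is a closed ball. For a multi-index $k$, $\partial^k$ is the partial derivative of order $|k|$. Put $H^2(g,h):=\int(\sqrt g-\sqrt h)^2$. The letters $c,C$ denote positive constants that may change between occurrences. They may depend on the model and on the fixed true parameter, but not on $n$ or on parameters over which a statement is quantified. We write $u\lesssim v$ if $u\leq(\log n)^Cv$, and $u=\tO(v)$ if $|u|\lesssim v$. An event holds \emph{with high probability} (w.h.p.) if its probability is at least $1-C/n$. All bounds are asserted for sufficiently large $n$.

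\section{Multivariate finite normal mixture models}

Let $\phi(x;\mu,\Sigma)$ be the $N(\mu,\Sigma)$ density on $\RR^d$. An $M$-component mixture has density
\[
f_\vt(x):=\sum_{j=1}^M\alpha_j\phi(x;\mu_j,\Sigma_j),\qquad \vt:=(\alpha_j,\mu_j,\Sigma_j)_{j\leq M}.
\]
The parameter space $\Theta_M$ allows all $\alpha_j\geq0$ with $\sum_j\alpha_j=1$ and all $\mu_j\in\RR^d$. The positive definite matrices $\Sigma_j$ follow one of four specifications, in which $b>0$, $K>1$ and $a>0$ are arbitrary fixed constants.
\begin{itemize}
\item[(S1)] \emph{Homoscedastic:} $\Sigma_1=\cdots=\Sigma_M$.
\item[(S2)] \emph{Eigenvalue floor:} $\lambda_{\min}(\Sigma_j)\geq b$ for all $j$.
\item[(S3)] \emph{Eigenvalue ratio bound:} $\lambda_{\max}(\Sigma_j)\leq K\lambda_{\min}(\Sigma_k)$ for all $j,k$. For $d=1$ this is the constraint of \citet{hathaway85}.
\item[(S4)] \emph{Penalty:} the $\Sigma_j$ are unrestricted, and the penalty of \citet{chentan09} is used in the form adopted by \citet{ks19},
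\[
p(\vt;\Omega):=a\sum_{j=1}^M\left\{\tr(\Omega\Sigma_j^{-1})-\log\det(\Omega\Sigma_j^{-1})-d\right\}\geq0.
\]
\end{itemize}
Under (S1)--(S3), set $p:=0$. For a sample $X=(X_1,\ldots,X_n)$ with mean $\bar X$, let $\wh\Omega:=n^{-1}\sum_i(X_i-\bar X)(X_i-\bar X)^\top$ and
\[
L_n(\vt):=\sum_{i=1}^n\log f_\vt(X_i),\qquad PL_n(\vt):=L_n(\vt)-p(\vt;\wh\Omega).
\]

The order $M$ of a mixture is the least number of components that represents it. For fixed $M_1>M_0\geq1$, we test
\[
H_0:M=M_0\quad\text{against}\quad H_A:M_0<M\leq M_1
\]
with the statistic
\begin{equation}\label{LR}
LR_n:=2\Big\{\sup_{\Theta_{M_1}}PL_n-\sup_{\Theta_{M_0}}PL_n\Big\}.
\end{equation}
We set $LR_n:=0$ on the negligible event that a supremum is infinite. The letter $\theta$ is reserved for elements of $\Theta_{M_0}$, and $\wh\theta$ is a maximizer of $PL_n$ over $\Theta_{M_0}$. For the results under $H_0$, it is enough that $PL_n(\wh\theta)$ is within one unit of the supremum. Let $\PP_\vt$ denote the law of an i.i.d.\ sample from $f_\vt$.

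\begin{assumption}\label{A1}
The true parameter $\theta^*\in\Theta_{M_0}$ has positive weights $\alpha_m^*$ and distinct components $(\mu_m^*,\Sigma_m^*)$. Under (S2) or (S3), it satisfies the eigenvalue inequalities strictly.
\end{assumption}

The first part of the assumption just says that the order is $M_0$. Write $f^*:=f_{\theta^*}$ and
\[
\cN_n:=\{\theta\in\Theta_{M_0}:|\theta-\theta^*|\leq n^{-1/2}\log n\}.
\]
Our first proposition records two preliminary facts. Its second part follows the argument of \citet{hartigan85}.

\begin{proposition}\label{P-prelim}
Suppose that Assumption \ref{A1} holds. Then, under $\PP_{\theta^*}$, (a) w.h.p.\ $\wh\theta\in\cN_n$ after its components are relabeled, and (b) $LR_n\to_p\infty$.
\end{proposition}

\begin{example}
Let $d=M_0=1$ and $f^*=\phi(\cdot;0,1)$. The score for adding a component $N(\mu,\sigma^2)$ with small weight is $\phi(\cdot;\mu,\sigma^2)/f^*-1$. Its variance is $e^{\mu^2}-1$ when $\sigma^2=1$, and it is infinite when $\sigma^2\geq2$. Under (S2) and (S4), all these components enter the supremum in (\ref{LR}).
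\end{example}

\section{Null distribution of the likelihood ratio test statistic}

\subsection{Dependence on the null parameter}

The bootstrap replaces $\theta^*$ by a random point of $\cN_n$. The next proposition bounds the effect of this replacement on the statistic.

\begin{proposition}\label{P-couple}
Suppose that Assumption \ref{A1} holds. There is $\delta>0$ such that, for all $\theta,\theta'\in\cN_n$, samples $X\sim\PP_\theta$ and $X'\sim\PP_{\theta'}$ can be constructed on one probability space with
\[
\Pr\left(|LR_n(X)-LR_n(X')|>n^{-\delta}\right)\leq n^{-\delta}.
\]
\end{proposition}

To see why, consider a mixture $g$ that nearly maximizes the likelihood. It puts almost all its weight on components close to the true ones. Moving those components by $\theta'-\theta$ gives a mixture $g'$ with $g'/f_{\theta'}\approx g/f_\theta$. The two samples can be made to agree except in about $\sqrt n$ observations. In particular, they are likely to share all their extreme observations, so we never need to approximate the contribution of the tails.

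\subsection{Anti-concentration}

Proposition \ref{P-couple} would not control rejection probabilities if the law of $LR_n$ piled up near a critical value. This is usually excluded by continuity of a limit law. We exclude it directly.

\begin{proposition}\label{P-anti}
Suppose that Assumption \ref{A1} holds. Let $s_n:=1$ under (S1)--(S3) and $s_n:=(\log n)^{-1/2}$ under (S4). There is a constant $t_0$ such that, for every $\delta>0$, there is $\kappa>0$ with
\[
\sup_{t\geq t_0}\PP_{\theta^*}\left(|LR_n-t|\leq n^{-\delta}\right)\leq Cn^{-\kappa s_n}.
\]
\end{proposition}

The proof regards $LR_n/2$, after localization, as a function $S$ of the data in $\RR^{nd}$. Because $S$ is a difference of two suprema of smooth functions, integration by parts gives
\[
E\left[\II\{|S-t|\leq\epsilon\}\,|\nabla S|^2\right]\lesssim\epsilon.
\]
Here $|\nabla S|^2=\sum_i|\nabla v(X_i)|^2$, where $v$ is the log ratio of the two fitted densities. The main work is to bound this sum from below, even when $v$ is appreciable only at a few outlying observations. We do so by showing that a sum of a fixed number of Gaussian terms that is small where the data are dense stays small out to the edge of the sample.

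\section{Parametric bootstrap}

Define $G_\theta(t):=\PP_\theta(LR_n\geq t)$. The bootstrap $p$-value is $\wh p:=G_{\wh\theta}(LR_n)$. In practice it is simulated as follows.
\begin{enumerate}
\item Compute $\wh\theta$ and $LR_n$ from the data.
\item Draw $B$ independent samples of size $n$ from $f_{\wh\theta}$, and let $LR_n^1,\ldots,LR_n^B$ be their statistics (\ref{LR}).
\item Report $\wh p_B:=(1+\sum_{l=1}^B\II\{LR_n^l\geq LR_n\})/(B+1)$.
\end{enumerate}
The test at nominal level $q$ rejects when the $p$-value is at most $q$. The following is our main result.

\begin{proposition}\label{P-boot}
Let $d\geq1$ and $M_1>M_0\geq1$, adopt any of (S1)--(S4), and suppose that Assumption \ref{A1} holds. Then there is $\kappa>0$ such that the following hold under $\PP_{\theta^*}$, with
\[
\varepsilon_n:=\begin{cases}n^{-\kappa}&\text{under (S1)--(S3)},\\ \exp(-\kappa\sqrt{\log n})&\text{under (S4)}.\end{cases}
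\]
\begin{itemize}
\item[(a)] $\sup_{t\in\RR}|G_{\wh\theta}(t)-G_{\theta^*}(t)|\to_p0$, and w.h.p.\ $\sup_{t\geq t_0}|G_{\wh\theta}(t)-G_{\theta^*}(t)|\leq C\varepsilon_n$.
\item[(b)] For every $q_0<1$,
\[
\sup_{0\leq q\leq q_0}\left|\PP_{\theta^*}(\wh p\leq q)-q\right|=O(\varepsilon_n).
\]
\item[(c)] $\PP_{\theta^*}(\wh p_B\leq q)-\lfloor q(B+1)\rfloor/(B+1)\to0$ uniformly in $q\in[0,1]$ and $B\geq1$.
\end{itemize}
\end{proposition}

\begin{example}
When $M_0=1$ under (S1) or (S4), affine invariance makes $G_\theta$ free of $\theta$. For $M_0\geq2$, invariance no longer removes the dependence on the weights and on the separation of the components. Proposition \ref{P-boot} shows, for instance, that the test of two against three components with $B=199$ and $q=0.05$ has limiting null rejection probability $0.05$ in every dimension.
\end{example}

Proposition \ref{P-boot} is pointwise in $\theta^*$, and its proof does not give an explicit $\kappa$. It concerns global maxima and fixed tuning constants. In particular, we do not cover penalties that vanish with $n$ or regression covariates, both of which \citet{ks19} allow for their restricted tests.

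\section{Power and selection of the number of components}

The next proposition allows alternatives whose weights tend to zero and whose means tend to infinity.

\begin{proposition}\label{P-power}
Let $\vt_n\in\Theta_{M_1}$ have means of size $O(\log n)$ and covariance eigenvalues in a fixed compact subset of $(0,\infty)$. Put $\Delta_n:=\inf_{\theta\in\Theta_{M_0}}H(f_{\vt_n},f_\theta)$. Suppose that $n\Delta_n^2/\log n\to\infty$ under (S1)--(S3), or that $\liminf_n\Delta_n>0$ under (S4). Then $\PP_{\vt_n}(\wh p\leq C/n)\to1$. In particular, the test is consistent against every fixed alternative in $H_A$.
\end{proposition}

To estimate the order, fix an upper bound $M_1$ and test $M_0=1,2,\ldots,M_1-1$ in turn against $M_1$, rejecting when $\wh p\leq q_n$. Let $\wh M$ be the first value that is not rejected, and put $\wh M:=M_1$ if all are rejected.

\begin{proposition}\label{P-order}
Suppose that Assumption \ref{A1} holds with $M_0=M^*<M_1$, that $q_n\to q\in[0,1)$, and that $nq_n\to\infty$. Then $\Pr(\wh M<M^*)\to0$ and $\Pr(\wh M=M^*)\to1-q$.
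\end{proposition}

\appendix
\def\thesection{Appendix \Alph{section}}

\section{Proof of propositions}

In the appendices, $M\in\{M_0,M_1\}$, $R:=(\log n)^{1/2}$, and $\Omega^*$ is the covariance matrix of $f^*$. For $\vt\in\Theta_M$, put
\[
\phi_j:=\phi(\cdot;\mu_j,\Sigma_j),\qquad z_j(x):=|\Sigma_j^{-1/2}(x-\mu_j)|,\qquad\lambda(\vt):=\min_j\lambda_{\min}(\Sigma_j),
\]
and write $\phi_m^*,z_m^*$ for these functions at $\theta^*$. Let $\sigma_n:=c_0s_n$, where $c_0\in(0,1]$ is the constant chosen in Lemma \ref{L-local}, and define
\[
\cA_n^M:=\{\vt\in\Theta_M:\ \lambda(\vt)\geq\sigma_n^2,\ H(f_\vt,f^*)\leq n^{-1/2}(\log n)^2\}.
\]
Fix $K_1\geq1$ so that the interior of $\cB:=B(0,K_1R)$ contains all the ellipsoids $\{z_m^*\leq3R\}$. Comparing the mixtures component by component gives, for $\theta\in\cN_n$,
\begin{equation}\label{nullfacts}
H(f_\theta,f^*)\leq Cn^{-1/2}\log n,\qquad\int_{\cB^c}f_\theta\leq n^{-3},\qquad\sup_{3\cB}|f_\theta/f^*-1|\lesssim n^{-1/2}.
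\end{equation}
Assumption \ref{A1} is in force in every lemma that involves $\theta^*$.

\begin{proof}[Proof of Proposition \ref{P-prelim}]
Part (a) is Lemma \ref{L-local}(c). The proof of that lemma also shows that the Fisher information of the null model is nonsingular at $\theta^*$. Near $\theta^*$, the parameter derivatives of $\log f_\theta(x)$ of order at most three are bounded by a polynomial in $|x|$. The usual Taylor expansion on $\cN_n$ therefore gives $\sup_{\Theta_{M_0}}PL_n\leq L_n(\theta^*)+O_p(1)$.

For $\mu\in\RR^d$, let $r_\mu:=\phi(\cdot;\mu,\Sigma_1^*)/f^*-1$, and let $\|r_\mu\|$ be its norm in $L^2(f^*)$. This norm is finite because $f^*\geq\alpha_1^*\phi_1^*$. As $|\mu|\to\infty$, it tends to infinity, while $r_\mu$ stays bounded on each compact set. Hence $\bar r_\mu:=r_\mu/\|r_\mu\|$ tends weakly to zero. For any $k$, we can thus choose $k$ values of $\mu$ such that the $\bar r_\mu$ have pairwise correlations at most $1/2$.

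For each chosen $\mu$ and large $n$, the density $f^*(1+n^{-1/2}\bar r_\mu)$ has a parameter in $\Theta_{M_1}$ whose penalty is $O_p(1)$ and does not depend on $\mu$. Its log-likelihood is
\[
L_n(\theta^*)+n^{-1/2}\sum_i\bar r_\mu(X_i)-1/2+o_p(1).
\]
The $k$ sums converge jointly to standard normal variables with correlations at most $1/2$. By Slepian's inequality, the maximum of these variables tends to infinity in probability as $k\to\infty$. This proves (b).
\end{proof}

\begin{proof}[Proof of Proposition \ref{P-couple}]
Put $h:=f_\theta$ and $h':=f_{\theta'}$. For $\vt\in\cA_n^M$, take $\vt'$ from Lemma \ref{L-shift}, and put $g:=f_\vt$, $g':=f_{\vt'}$,
\[
u:=\II_{\cB}\log(g/h),\qquad u':=\II_{\cB}\log(g'/h'),\qquad\omega:=u'-u.
\]
Let $\gamma\in(0,1/8]$ be the exponent in Lemma \ref{L-cluster}. All bounds below are uniform in $\vt$.

\emph{Step 1: the log ratios are close.} By Lemma \ref{L-shift}(b) and (\ref{nullfacts}), we have $\|\omega\|_\infty\lesssim n^{-1/2}$ and, on $\cB$,
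\[
\omega h=\{(g'-g)-(h'-h)\}+(g'/g-1)(h-g)+\tO(n^{-1})h.
\]
Since $\|h-g\|_1\leq2H(g,h)\lesssim n^{-1/2}$, Lemma \ref{L-shift}(c) gives $\int|\omega|h\lesssim n^{-1/2-\gamma}$. Hence
\begin{equation}\label{omega}
\|\omega\|_\infty\lesssim n^{-1/2},\qquad\int\omega^2h\lesssim n^{-1-\gamma}.
\end{equation}

\emph{Step 2: their means are close.} Let $\zeta(s):=e^s-1-s$. Then
\[
\int uh=\int_{\cB^c}(h-g)-\int\zeta(u)h,
\]
and likewise with primes. The two integrals over $\cB^c$ differ by $\tO(n^{-3/2})$, by (\ref{nullfacts}) and Lemma \ref{L-shift}(b).

Put $w:=e^{u/2}-1$, so that $\int w^2h\lesssim n^{-1}$. We have $\zeta(u)\leq C(1+|u|)w^2$, and $|u|\lesssim1$ by Lemma \ref{L-smooth}. Thus $\int\zeta(u)|h'-h|\lesssim n^{-3/2}$. Moreover,
\[
|\zeta(u')-\zeta(u)|=|(e^u-1)(e^\omega-1)+\zeta(\omega)|\leq C|\omega|(|w|+w^2+|\omega|).
\]
Using (\ref{omega}), the Cauchy--Schwarz inequality and $h'\leq2h$ on $\cB$, we obtain
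\begin{equation}\label{means}
n\Big|\int uh-\int u'h'\Big|\lesssim n^{-\gamma/2}.
\end{equation}

\emph{Step 3: coupling.} Let $(X_i,X_i')$ be i.i.d.\ maximal couplings of $h$ and $h'$. On $\{X_i\neq X_i'\}$, the two variables have subdensities $(h-h')_+$ and $(h'-h)_+$. Let $A:=\{f^*\geq n^{-3/4}\}\subset\cB$. By (\ref{nullfacts}),
\begin{equation}\label{outside}
n\int_{A^c}|h-h'|\lesssim n^{-1/4}.
\end{equation}
So, with probability $1-\tO(n^{-1/4})$, all observations lie in $\cB$ and both members of every unequal pair lie in $A$. On this event,
\begin{equation}\label{split}
\sum_iu(X_i)-\sum_iu'(X_i')=\sum_i\{(u\II_A)(X_i)-(u\II_A)(X_i')\}-\sum_i\omega(X_i').
\end{equation}
The right side has expectation $n\int uh-n\int u'h'-n\int_{A^c}u(h-h')$, which is $\tO(n^{-\gamma/2})$ by (\ref{means}) and (\ref{outside}).

By Lemma \ref{L-smooth}, the terms of the first sum on the right are $\tO(n^{-1/8})$, and their second moments are at most $2\int u^2|h-h'|\lesssim n^{-3/2}$. The terms of the second sum are controlled by (\ref{omega}). Apply Lemma \ref{L-VC} to each sum, treating $\vt$ and $\vt'$ as separate parameters. It follows that w.h.p.\ the right side of (\ref{split}) is $\tO(n^{-\gamma/2})$ for all $\vt\in\cA_n^M$ simultaneously.

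\emph{Step 4: conclusion.} Let $V_M:=\sup_{\Theta_M}PL_n-L_n(\theta)$ be computed from $X$, and define $V_M'$ from $X'$ and $\theta'$. Step 3, Lemma \ref{L-local}(a)(b) and Lemma \ref{L-shift}(a) give $V_M\leq V_M'+\tO(n^{-\gamma/2})$ with probability $1-\tO(n^{-1/4})$. The reverse inequality follows by symmetry. Since $LR_n(X)=2(V_{M_1}-V_{M_0})$, and likewise for $X'$, the proposition holds with $\delta=\gamma/3$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P-anti}]
We may assume $\delta\leq1/4$. Let $\chi(x)$ be a fixed $C^2$ piecewise polynomial function of $|x|^2/R^2$ that equals one on $\cB$ and zero outside $2\cB$. With $u_\vt:=\log(f_\vt/f^*)$, define
\[
Y_\vt(x_1,\ldots,x_n):=\sum_i(\chi u_\vt)(x_i)-p(\vt;\Omega^*),\qquad S:=\sup_{\vt\in\cA_n^{M_1}}Y_\vt-\sup_{\theta\in\cN_n}Y_\theta.
\]
By Lemma \ref{L-local}, w.h.p.\ $|LR_n-2S(X)|\lesssim n^{-1/2}$.

We apply Lemma \ref{L-parts}, whose smoothness condition holds by Lemma \ref{L-smooth}. In its notation, $\cL Y_\vt=\sum_i\ell_\vt(x_i)$, where
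\[
\ell_\vt:=\operatorname{div}\{f^*\nabla(\chi u_\vt)\}/f^*.
\]
This function has mean zero under $f^*$. Since $|\nabla\log f^*|\leq CR$ on $2\cB$, Lemma \ref{L-smooth} gives $\|\ell_\vt\|_\infty\lesssim1$ and $\int\ell_\vt^2f^*\lesssim n^{-1}$ on both parameter sets. By Lemma \ref{L-VC}, $W=\sup_\vt|\cL Y_\vt|$ is $\tO(1)$ with probability at least $1-2n^{-2}$. It is always $\tO(n)$, so $EW\lesssim1$. Hence, for all $s\in\RR$ and $\epsilon>0$,
\begin{equation}\label{energy}
E\left[\II\{|S-s|\leq\epsilon\}|\nabla S|^2\right]\lesssim\epsilon.
\end{equation}

Let $\bar p:=p(\theta^*;\Omega^*)+1$, which bounds $p(\theta;\Omega^*)$ on $\cN_n$. Fix a small $\eta>0$. On the event of Lemma \ref{L-grad}, for all $\vt\in\cA_n^{M_1}$ and $\theta\in\cN_n$,
\[
Y_\vt-Y_\theta\leq\bar p+1+n^{C_1\eta}|\nabla Y_\vt-\nabla Y_\theta|.
\]
Take limits along maximizing sequences, using Lemma \ref{L-parts}(a). Almost surely on this event, $S\leq\bar p+1+n^{C_1\eta}|\nabla S|$. Thus $S\geq\bar p+2$ implies $|\nabla S|\geq n^{-C_1\eta}$.

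Put $t_0:=2(\bar p+3)$. For $t\geq t_0$, apply (\ref{energy}) with $s=t/2$ and $\epsilon=n^{-\delta}$ to get
\[
\PP_{\theta^*}(|LR_n-t|\leq n^{-\delta})\lesssim n^{-\eta c_0s_n}+n^{2C_1\eta-\delta}.
\]
Choose $\eta\leq\delta/(4C_1)$ and $\kappa<\min\{\eta c_0,\delta/2\}$. The logarithmic factors are absorbed because $s_n\log n/\log\log n\to\infty$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P-boot}]
By Propositions \ref{P-couple} and \ref{P-anti}, for $\theta\in\cN_n$ and $t\geq t_0$,
\[
|G_\theta(t)-G_{\theta^*}(t)|\leq n^{-\delta}+\PP_{\theta^*}(|LR_n-t|\leq n^{-\delta})\leq C\varepsilon_n=:\epsilon.
\]
Relabeling does not change $G_\theta$, so Proposition \ref{P-prelim}(a) gives the second claim in (a). The first follows by monotonicity, since $G_{\theta^*}(t_0)\to1$ by Proposition \ref{P-prelim}(b).

For (b), let $p_0:=G_{\theta^*}(LR_n)$, and take $n$ so large that $G_{\theta^*}(t_0)>q_0+\epsilon$. The atoms of $LR_n$ in $[t_0,\infty)$ have mass at most $\epsilon$. Hence $s-\epsilon\leq\PP_{\theta^*}(p_0\leq s)\leq s$ for $0\leq s\leq q_0+\epsilon$.

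Suppose that $\wh\theta\in\cN_n$. If $LR_n\geq t_0$, then $|\wh p-p_0|\leq\epsilon$. If $LR_n<t_0$, then $\wh p$ and $p_0$ both exceed $q_0$. In either case, for $q\leq q_0$,
\[
p_0\leq q-\epsilon\ \Longrightarrow\ \wh p\leq q\ \Longrightarrow\ p_0\leq q+\epsilon.
\]
This proves (b).

For (c), the number of exceedances is binomial with parameters $(B,\wh p)$ given the data. Therefore $\PP_{\theta^*}(\wh p_B\leq q)=E\beta(\wh p)$ for a monotone function $\beta:[0,1]\to[0,1]$ with $\int_0^1\beta=\lfloor q(B+1)\rfloor/(B+1)$. The difference in (c) is thus at most $\sup_{s\in[0,1]}|\PP_{\theta^*}(\wh p\leq s)-s|$ in absolute value, and this tends to zero by (b).
\end{proof}

\begin{proof}[Proof of Proposition \ref{P-power}]
We work on an event of probability tending to one on which $\max_i|X_i|\lesssim1$, $\lambda_{\min}(\wh\Omega)\geq c$, and the conclusions of Lemma \ref{L-basic} hold.

Let $w_{ij}$ be the posterior membership probabilities at $\wh\theta$. Put $n_j:=\sum_iw_{ij}$ and $T_j:=\sum_iw_{ij}(X_i-\wh\mu_j)(X_i-\wh\mu_j)^\top$. An EM step cannot improve a global maximizer, so $\wh\theta$ solves its own M-step. Thus $\wh\alpha_j=n_j/n$, and $\wh\mu_j=\sum_iw_{ij}X_i/n_j$ when $n_j>0$. For the covariance matrices, the M-step gives the following.
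\begin{itemize}
\item Under (S1), $\wh\Sigma=\sum_jT_j/n$.
\item Under (S2), if $n_j>0$, then $\wh\Sigma_j$ is $T_j/n_j$ with its eigenvalues below $b$ raised to $b$.
\item Under (S3), common rescaling is feasible, so $\sum_j\tr(\wh\Sigma_j^{-1}T_j)=nd$. Hence $\lambda(\wh\theta)\leq\sum_j\tr(T_j)/(nd)$.
\item Under (S4), $\wh\Sigma_j=(T_j+2a\wh\Omega)/(n_j+2a)$.
\end{itemize}
In all cases, components with positive weight satisfy $|\wh\mu_j|+|\wh\Sigma_j|\lesssim1$. So Lemma \ref{L-basic} also applies to a bootstrap sample, whose observations are w.h.p.\ $\tO(1)$.

Under (S1) or (S3), the density $\phi(\cdot;0,I)$ is feasible, and its log-likelihood is $\tO(n)$ in both samples. Lemma \ref{L-basic}(b) first gives $1/\lambda(\wh\theta)\lesssim1$. Applied with $\lambda_0=\lambda(\wh\theta)$, it then gives $1/\lambda(\vt)\lesssim1$ for near-maximizers $\vt$ in the bootstrap sample. Under (S2) these bounds are automatic. Lemma \ref{L-basic}(a) now shows that $LR_n\geq n\Delta_n^2-C\log n$, and that the bootstrap statistic is w.h.p.\ at most $C\log n$. Hence $\wh p\leq C/n$.

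Under (S4), we have $\lambda(\wh\theta)\geq c/n$ and $p(\vt_n;\wh\Omega)\lesssim1$. Lemma \ref{L-basic}(a) gives
\[
LR_n\geq n\Delta_n^2+2p(\wh\theta;\wh\Omega)-\tO(1).
\]
By the M-step equations, $f_{\wh\theta}$ has covariance matrix $\wh\Omega+(2a/n)\sum_j(\wh\Omega-\wh\Sigma_j)$. By Bernstein's inequality, the bootstrap sample covariance is therefore w.h.p.\ $\wh\Omega+\tO(n^{-1/2})$. Lemma \ref{L-basic}(a) and (\ref{pen}) below bound the bootstrap statistic by $2p(\wh\theta;\wh\Omega)+\tO(n^{1/2})$. Again $\wh p\leq C/n$.

Finally, a fixed mixture of order greater than $M_0$ has positive distance from the null model. Otherwise, some sequence of $M_0$-component mixtures converges to it in $L^1$, and we may assume that the weights converge. Components with positive limiting weight are then tight and uniformly integrable, so their parameters converge along a subsequence. The limit has order at most $M_0$, a contradiction.
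\end{proof}

\begin{proof}[Proof of Proposition \ref{P-order}]
The true order is $M^*$ by Lemma \ref{L-indep}. By Proposition \ref{P-power}, each $M_0<M^*$ is rejected with probability tending to one. By Proposition \ref{P-boot}(b), $M^*$ is rejected with probability $q_n+o(1)$.
\end{proof}

\section{Localization of the log-likelihood function}

Under (S4), if the eigenvalues of $\Omega$ and $\Omega'$ are bounded away from zero, then
\begin{equation}\label{pen}
p(\vt;\Omega)\geq c/\lambda(\vt)-a,\qquad|p(\vt;\Omega)-p(\vt;\Omega')|\leq C|\Omega-\Omega'|\{1+1/\lambda(\vt)\}.
\end{equation}
The first bound follows by applying $s-\log s-1\geq\max\{0,s/2-1\}$ to the eigenvalues of $\Omega\Sigma_j^{-1}$. The second is immediate from the definition.

Part (a) of the next lemma uses a standard bracketing argument, as in \citet{wong95}.

\begin{lemma}\label{L-basic}
Let the $X_i$ be i.i.d.\ with a density $f$ such that $\int_{|x|>n}f\leq n^{-2}$. W.h.p.\ the following hold for all $\vt\in\Theta_M$, with constants that do not depend on $f$.
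\begin{itemize}
\item[(a)] $\sum_i\log(f_\vt/f)(X_i)\leq-nH^2(f_\vt,f)/2+C\log\max\{n,1/\lambda(\vt)\}$.
\item[(b)] Under (S1) or (S3), if $f$ is a normal mixture whose covariance eigenvalues are at least $\lambda_0$, then
$L_n(\vt)\leq n\{(d/2)\log(1/\lambda(\vt))-c\lambda_0/\lambda(\vt)\}$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Let $U:=B(0,n)$, fix an integer $k\geq\log n$, and put $\epsilon:=e^{-(d+2)k}$. Consider mixtures $g=f_\vt$ with $\lambda(\vt)\geq e^{-k}$. Each term satisfies $\alpha_j\phi_j\leq e^{dk/2-z_j^2/2}$. If it exceeds $\epsilon$ at a point of $U$, then $z_j^2\leq Ck$ there. The value, gradient and Hessian of the quadratic polynomial $\log(\alpha_j\phi_j)$ at that point are then at most $e^{Ck}$ in norm, and so are its coefficients. Rounding these coefficients to a grid of mesh $e^{-C'k}$ changes the term by at most $\epsilon$ on $U$.

Round such terms, drop the others, and add $M_1\epsilon$. This yields at most $e^{Ck}$ functions $\bar g$, supported on $U$, such that every $g$ has one with $\bar g\geq g$ on $U$ and $\int_U(\bar g-g)\leq1/n$. For $\tilde g:=\bar g+g\II_{U^c}$, we have $H^2(\tilde g,g)\leq1/n$. Therefore
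\[
\int\sqrt{\bar gf}\leq\frac{1+\int\tilde g-H^2(\tilde g,f)}{2}\leq1+\frac1n-\frac{H^2(g,f)}{4}.
\]
By Markov's inequality and a union bound, with probability at least $1-e^{-2k}$ every $\bar g$ satisfies
\[
\prod_i\sqrt{\bar g/f}(X_i)\leq e^{Ck}\Big(\int\sqrt{\bar gf}\Big)^n.
\]
Sum the exceptional probabilities over $k$, and note that all $X_i$ lie in $U$ with probability at least $1-1/n$. Taking logarithms with $k=\lceil\log\max\{n,1/\lambda(\vt)\}\rceil$ gives (a).

(b) Put $\lambda:=\lambda(\vt)$, and put $K:=1$ under (S1). There is a unit vector $e$ such that
\[
f_\vt(x)\leq\lambda^{-d/2}\exp\Big\{-\min_j(e^\top x-e^\top\mu_j)^2/(2K\lambda)\Big\}.
\]
Under (S1), take an eigenvector for $\lambda$; under (S3), any $e$ works. The density of $e^\top X_i$ is at most $(2\pi\lambda_0)^{-1/2}$. So the functions $\min\{1,\min_j(e^\top x-t_j)^2/\lambda_0\}$ have mean at least $c$, uniformly in $e,t_1,\ldots,t_M$. By Lemma \ref{L-VC}, w.h.p.\ all their sample means are at least $c/2$.
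\end{proof}

\begin{lemma}\label{L-local}
If $c_0$ is small enough, then $\cN_n\subset\cA_n^{M_0}$, and the following hold w.h.p.\ under $\PP_\theta$ for each $\theta\in\cN_n$.
\begin{itemize}
\item[(a)] $\sup_{\Theta_M}PL_n$ is finite, and every $\vt$ that comes within one unit of it lies in $\cA_n^M$.
\item[(b)] $|p(\vt;\wh\Omega)-p(\vt;\Omega^*)|\lesssim n^{-1/2}$ whenever $\lambda(\vt)\geq\sigma_n^2/2$.
\item[(c)] If $\theta=\theta^*$ and $M=M_0$, every $\vt$ as in (a) lies in $\cN_n$ after relabeling.
\end{itemize}
\end{lemma}

\begin{proof}
The inclusion follows from (\ref{nullfacts}). Bernstein's inequality gives $|\wh\Omega-\Omega^*|\lesssim n^{-1/2}$ w.h.p., so (\ref{pen}) gives (b).

Padding $\theta$ with zero-weight copies of a component shows that $\sup_{\Theta_M}PL_n\geq L_n(\theta)-C$. Consider any $\vt$ with $PL_n(\vt)\geq L_n(\theta)-C-1$. By Lemma \ref{L-basic}(a),
\begin{equation}\label{basic}
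nH^2(f_\vt,f_\theta)/2+p(\vt;\wh\Omega)\leq C\log\max\{n,1/\lambda(\vt)\}.
\end{equation}
Under (S4), (\ref{pen}) and (\ref{basic}) give $1/\lambda(\vt)\leq C\log n$. Under (S1) or (S3), Chebyshev's inequality gives $L_n(\theta)\geq-Cn$ w.h.p., so Lemma \ref{L-basic}(b) gives $\lambda(\vt)\geq c$. Under (S2), $\lambda(\vt)\geq b$. In each case $\lambda(\vt)\geq\sigma_n^2$ for small $c_0$, which also makes the supremum finite. Now (\ref{basic}) gives $H^2(f_\vt,f_\theta)\leq C(\log n)/n$, and (a) follows from (\ref{nullfacts}).

For (c), each set $J_m$ in Lemma \ref{L-cluster} must be a singleton. Thus $\vt\to\theta^*$ uniformly after relabeling. A directional derivative of $\theta\mapsto f_\theta\in L^1$ at $\theta^*$ has the form $\sum_mP_m\phi_m^*$ with polynomials $P_m$. Since $\alpha_m^*>0$, all the $P_m$ vanish only in the zero direction. The derivative is therefore injective by Lemma \ref{L-indep}. Hence $|\vt-\theta^*|\leq C\|f_\vt-f^*\|_1\leq C\sqrt{(\log n)/n}$.
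\end{proof}

The next lemma transfers a change in the null parameter to the alternative model.

\begin{lemma}\label{L-shift}
Let $\gamma$ be as in Lemma \ref{L-cluster}. For $\theta,\theta'\in\cN_n$ and $\vt\in\cA_n^M$, there is $\vt'\in\Theta_M$ such that, with $g:=f_\vt$ and $g':=f_{\vt'}$,
\begin{itemize}
\item[(a)] $\lambda(\vt')\geq\sigma_n^2/2$ and $|p(\vt';\Omega^*)-p(\vt;\Omega^*)|\lesssim n^{-1/2}$;
\item[(b)] $\sup_{\cB}|g'/g-1|\lesssim n^{-1/2}$ and $\int_{\cB^c}|g'-g|\lesssim n^{-3/2}$;
\item[(c)] $\|(g'-g)-(f_{\theta'}-f_\theta)\|_1\lesssim n^{-1/2-\gamma}$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $(\dot\alpha_m,\dot\mu_m,\dot\Sigma_m)$ be the coordinates of $\theta'-\theta$. They are bounded by $\rho:=2n^{-1/2}\log n$. With $J_m$ and $\beta_m$ from Lemma \ref{L-cluster}, put
\[
\alpha_j':=\alpha_j(1+\dot\alpha_m/\beta_m),\qquad\mu_j':=\mu_j+\dot\mu_m,\qquad\Sigma_j':=\Sigma_j+\dot\Sigma_m\qquad(j\in J_m).
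\]
For the remaining $j$, keep $\alpha_j$ and $\mu_j$, and put
\[
\Sigma_j':=\begin{cases}\Sigma_j+\dot\Sigma_1&\text{under (S1)},\\ \Sigma_j&\text{under (S2) and (S4)},\\ (1-t)\Sigma_j+t\Sigma_1^*&\text{under (S3)},\end{cases}
\]
where $t:=C_2\rho$ for a large constant $C_2$.

The new weights are nonnegative and sum to one. Feasibility of the $\Sigma_j'$ is immediate under (S1) and (S4), and it follows from Assumption \ref{A1} under (S2). Under (S3), write $\Sigma_j'=(1-t)\Sigma_j+t\widetilde\Sigma_j$, where $\widetilde\Sigma_j:=\Sigma_j+\dot\Sigma_m/t$ for $j\in J_m$ and $\widetilde\Sigma_j:=\Sigma_1^*$ otherwise. For large $C_2$, the tuple $(\widetilde\Sigma_j)$ is feasible by Assumption \ref{A1}. The constraint (S3) is convex, so $(\Sigma_j')$ is feasible.

For every $j$, both $|\Sigma_j^{-1/2}(\mu_j'-\mu_j)|$ and $|\Sigma_j^{-1/2}\Sigma_j'\Sigma_j^{-1/2}-I|$ are at most $C\rho$, and $|\alpha_j'-\alpha_j|\leq C\rho\alpha_j$. Under (S4), only matrices near the $\Sigma_m^*$ are changed. These facts give (a). They also give
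\begin{equation}\label{termwise}
|\alpha_j'\phi_j'-\alpha_j\phi_j|\leq C\rho(1+z_j^2)e^{C\rho z_j^2}\alpha_j\phi_j,
\end{equation}
where $\phi_j':=\phi(\cdot;\mu_j',\Sigma_j')$.

On $\{z_j\leq K_3R\}$, the right side of (\ref{termwise}) is $\tO(n^{-1/2})\alpha_j\phi_j$. On the complement, it is at most $C(\det\Sigma_j)^{-1/2}e^{-z_j^2/4}$. Its supremum and integral there are below any prescribed power of $1/n$ if the constant $K_3$ is large. Part (b) now follows from (\ref{lower}) and
\[
\int_{\cB^c}g\leq2H^2(g,f^*)+2\int_{\cB^c}f^*\lesssim n^{-1}.
\]

For (c), the integral of (\ref{termwise}) is at most $C\rho\alpha_j$. So the indices outside $\bigcup_mJ_m$ contribute $\tO(\rho n^{-\gamma})$ to $\|g'-g\|_1$. The map $(\mu,\Sigma)\mapsto\phi(\cdot;\mu,\Sigma)$ is $C^2$ with values in $L^1$. Let $\dot\phi_m^*$ be its derivative at $(\mu_m^*,\Sigma_m^*)$ in the direction $(\dot\mu_m,\dot\Sigma_m)$. By Lemma \ref{L-cluster},
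\[
\sum_{j\in J_m}(\alpha_j'\phi_j'-\alpha_j\phi_j)=\dot\alpha_m\phi_m^*+\alpha_m^*\dot\phi_m^*+\tO(\rho n^{-\gamma})\quad\text{in }L^1.
\]
The $m$th term of $f_{\theta'}-f_\theta$ has the same expansion, which proves (c).
\end{proof}

\section{Local behavior of normal mixture densities}

The first lemma limits how fast a sum of Gaussian terms can grow from a place where it is small, however much the terms cancel. The use of Hilbert's basis theorem for this purpose comes from the theory of Bautin ideals; see \citet{francoise97} and \citet{batenkov14}.

\begin{lemma}\label{L-jet}
Let $F=\sum_{j=1}^JP_je^{Q_j}$, where the $P_j$ and $Q_j$ are real polynomials on $\RR^d$ of degrees at most one and two, respectively. Suppose that $|\nabla Q_j|\leq\Lambda$ and $|\nabla^2Q_j|\leq\Lambda^2$ on a convex set $U\supset B(y,1/\Lambda)$. Then there is a ball $B'\subset B(y,1/\Lambda)$ of radius $c_1/\Lambda$ such that, for all $x\in U$ and all multi-indices $k$,
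\[
|\partial^kF(x)|\leq C_k\Lambda^{|k|}e^{C\Lambda|x-y|}\inf_{B'}|F|.
\]
The constants $c_1,C$ depend only on $(d,J)$, and $C_k$ depends only on $(d,J,k)$.
\end{lemma}

\begin{proof}
Rescale so that $\Lambda=1$. Put $\xi(x):=(\nabla Q_j(x),\nabla^2Q_j)_{j\leq J}$ and $w(x):=(P_je^{Q_j},e^{Q_j}\nabla P_j)_{j\leq J}(x)$. Then
\[
\partial^kF(x)=\Pi_k(\xi(x))^\top w(x),
\]
where $\Pi_k$ is a vector of polynomials depending only on $(d,J,k)$. By Hilbert's basis theorem, the module over $\RR[\xi]$ generated by all the $\Pi_k$ is generated by those with $|k|\leq N$, for some $N=N(d,J)$. Since $\xi(x)$ is bounded on $U$, for every $k$,
\[
|\partial^kF|\leq C_k\Psi\quad\text{on }U,\qquad\text{where }\Psi:=\Big(\sum_{|l|\leq N}|\partial^lF|^2\Big)^{1/2}.
\]
In particular, $|\nabla\Psi^2|\leq C\Psi^2$. Gronwall's inequality gives $\Psi(x)\leq e^{C|x-y|}\Psi(y)$ on $U$.

By equivalence of norms, for $r\leq1/2$ the Taylor polynomial of $F$ of degree $N$ at $y$ has absolute value at least $cr^N\Psi(y)$ somewhere in $B(y,r)$. The remainder there is at most $Cr^{N+1}\Psi(y)$. Fixing a small $r$, we find a point of $B(y,1/2)$ where $|F|\geq c\Psi(y)$. Since $|\nabla F|\leq C\Psi(y)$ on $B(y,1)$, half this lower bound holds on a ball $B'$ of fixed radius. Combining the bounds proves the lemma.
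\end{proof}

To apply Lemma \ref{L-jet} with unrestricted means, we discard components that are locally negligible. Let $K_2\geq3$ be a constant. For $g=f_\vt$ with $\vt\in\cA_n^M$ and for $x\in2\cB$, define
\[
g_x:=\sum_{j:\,z_j(x)\leq K_2R}\alpha_j\phi_j,\qquad U_x:=B(x,\sigma_nR)\subset3\cB.
\]
On $U_x$, each $z_j$ differs from $z_j(x)$ by at most $R$. This has two consequences. First,
\begin{equation}\label{discard}
|\partial^k(g-g_x)|\lesssim n^{-(K_2-1)^2/2}\quad\text{on }U_x,\qquad|k|\leq2.
\end{equation}
Second, the terms of $g_x$ satisfy the derivative bounds of Lemma \ref{L-jet} on $U_x$ with $\Lambda:=CR/\sigma_n$. We take $C$ large enough that the same is true of the terms of $f_\theta$ for $\theta\in\cN_n$, and of products of two such terms.

The next lemma bounds the distance between mixing measures by a power of the distance between densities. \citet{belkin10} obtain bounds of this kind by a related algebraic argument, and \citet{ho16} study the exponents on compact parameter spaces. We need only some positive exponent, but without compactness.

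\begin{lemma}\label{L-cluster}
There is $\gamma\in(0,1/8]$ with the following property. For every $\vt\in\cA_n^M$, there are disjoint sets $J_1,\ldots,J_{M_0}\subset\{1,\ldots,M\}$ such that
\[
|\mu_j-\mu_m^*|+|\Sigma_j-\Sigma_m^*|\leq Cn^{-\gamma}\quad(j\in J_m),\qquad\beta_m:=\sum_{j\in J_m}\alpha_j=\alpha_m^*+\tO(n^{-\gamma}).
\]
In particular, the other components have total weight $\tO(n^{-\gamma})$.
\end{lemma}

\begin{proof}
Take $x=0$ and $K_2=3$, and let $F:=g_0-f^*$. Lemma \ref{L-jet} and (\ref{discard}) give, for each fixed $k$,
\begin{equation}\label{jets}
|\partial^kF(0)|\lesssim\int_{B(0,1/\Lambda)}|F|\lesssim n^{-1/2}.
\end{equation}
For $\xi=(\nu,A)$ with $A$ symmetric, put $Q_\xi(x):=\nu^\top x-x^\top Ax/2$. Write
\[
F=\sum_{j\leq M}a_je^{Q_{\xi_j}}-\sum_{m\leq M_0}a_m^*e^{Q_{\xi_m^*}}.
\]
For a retained term, $a_j:=\alpha_j\phi_j(0)\geq0$ and $\xi_j:=(\Sigma_j^{-1}\mu_j,\Sigma_j^{-1})$, and these are $\tO(1)$. For a discarded term, set $a_j:=0$ and $\xi_j:=0$. The starred quantities are defined in the same way from $\theta^*$.

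Now regard $(a_j,\xi_j)_{j\leq M}$ as complex variables, so that each $\partial^kF(0)$ is a polynomial in them. At a common zero of these polynomials, $F\equiv0$. By Lemma \ref{L-indep}, at such a zero the polynomial
\[
E_\pi:=\sum_ja_j\pi(\xi_j)-\sum_ma_m^*\pi(\xi_m^*)
\]
also vanishes, for any fixed polynomial $\pi$. By Hilbert's Nullstellensatz, some power $E_\pi^r$ is a finite sum of the $\partial^kF(0)$ multiplied by polynomials. At our parameter values, (\ref{jets}) gives $|E_\pi|\lesssim n^{-1/(2r)}$.

Apply this to $\pi_0(\xi):=\prod_m|\xi-\xi_m^*|^2$, which is a polynomial in the real entries of $\xi$, and to polynomials $\pi_m$ with $\pi_m(\xi_l^*)=\II\{l=m\}$. Use a common $r$, and put $\gamma:=1/(8r)$. Let $J_m:=\{j:|\xi_j-\xi_m^*|\leq n^{-\gamma}\}$.

Outside these sets, $\pi_0(\xi_j)\geq cn^{-2\gamma}$. The bound on $E_{\pi_0}$ therefore shows that the corresponding $a_j$ sum to $\tO(n^{-2\gamma})$. The bound on $E_{\pi_m}$ then gives $\sum_{j\in J_m}a_j=a_m^*+\tO(n^{-\gamma})$. The lemma follows because $\mu$, $\Sigma$ and $1/\phi(0;\mu,\Sigma)$ are smooth functions of $\xi$ near $\xi_m^*$.
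\end{proof}

By Lemma \ref{L-cluster}, some component of $g=f_\vt$ near $\phi_1^*$ has weight at least $c$. Hence
\begin{equation}\label{lower}
n^{-C}\leq g\leq\sigma_n^{-d}\quad\text{on }3\cB,\qquad\vt\in\cA_n^M.
\end{equation}
The first two derivatives of $g$ are $\tO(1)$ everywhere. In view of (\ref{discard}), we can now fix $K_2$, and with it $\Lambda$, so that on $U_x$
\begin{equation}\label{negligible}
0\leq g-g_x\leq n^{-2}f^*,\qquad|\partial^k\log(g/g_x)|\leq n^{-2}\quad(|k|\leq2).
\end{equation}

\begin{lemma}\label{L-smooth}
For $\vt\in\cA_n^M$, $\theta\in\cN_n$ and $|k|\leq2$, the function $u:=\log(f_\vt/f_\theta)$ satisfies
\[
|\partial^ku|\lesssim\min\{1,(nf^*)^{-1/2}\}\quad\text{on }2\cB,\qquad\int_{2\cB}|\partial^ku|^2f^*\lesssim n^{-1}.
\]
\end{lemma}

\begin{proof}
Put $g:=f_\vt$ and $h:=f_\theta$, and fix $x\in2\cB$. On $U_x$ we have $|\partial^kg_x|\lesssim g_x$ and $|\partial^kh|\lesssim h$. With (\ref{lower}) and (\ref{negligible}), this gives $|\partial^ku(x)|\lesssim1$.

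Let $\operatorname{av}$ denote the average over $B(x,1/\Lambda)$, and define
\[
e(x)^2:=\operatorname{av}\{(\sqrt g-\sqrt h)^2\}/h(x)+n^{-2}.
\]
Then $e^2\lesssim(nh)^{-1}$, and Fubini's theorem gives $\int e^2h\leq H^2(g,h)+n^{-2}\lesssim n^{-1}$. By (\ref{nullfacts}), it suffices to show that $|\partial^ku(x)|\lesssim e(x)$.

On $B(x,1/\Lambda)$, the functions $g_x$ and $h$ vary by bounded factors. So (\ref{negligible}) gives $\operatorname{av}\{(g_x-h)^2\}\leq C\{g_x(x)+h(x)\}^2e(x)^2$. Lemma \ref{L-jet} with $y=x$ yields
\begin{equation}\label{diff}
|\partial^k(g_x-h)(x)|\leq C\Lambda^{|k|}\{g_x(x)+h(x)\}e(x).
\end{equation}
If $g_x(x)/h(x)\notin[1/2,2]$, then (\ref{diff}) with $k=0$ gives $e(x)\geq c$, and the claim follows from $|\partial^ku(x)|\lesssim1$. Otherwise, put $w:=(g_x-h)/h$. By (\ref{diff}) and the product rule, $|\partial^kw(x)|\lesssim\min\{1,e(x)\}$ for $|k|\leq2$. The claim follows by differentiating $\log(1+w)$ and using (\ref{negligible}).
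\end{proof}

The last lemma of this appendix is the gradient bound described in Section 3.2.

\begin{lemma}\label{L-grad}
There is a constant $C_1$ such that, for each sufficiently small fixed $\eta>0$, the following holds with $\PP_{\theta^*}$-probability $1-\tO(n^{-\eta\sigma_n})$. All observations lie in the interior of $\cB$, and for all $\vt\in\cA_n^{M_1}$ and $\theta\in\cN_n$, the function $v:=\log(f_\vt/f_\theta)$ satisfies
\[
\sum_iv(X_i)\leq1+n^{C_1\eta}\,\Gamma,\qquad\text{where }\Gamma:=\Big(\sum_i|\nabla v(X_i)|^2\Big)^{1/2}.
\]
\end{lemma}

\begin{proof}
Put $g:=f_\vt$, $h:=f_\theta$ and $\tau:=\eta\sigma_n\log n$. Note that $e^\tau$ grows faster than every power of $\log n$. The constants multiplying $\eta$ below do not depend on $\eta$. Define
\[
E_m:=\{x:z_m^*(x)^2\leq2(\log n+\tau)\},\qquad D:=\bigcup_mE_m.
\]
The set $D$ lies in the interior of $\cB$. By the chi-square tail bound and (\ref{nullfacts}), $D^c$ has mass $\tO(e^{-\tau}/n)$ under both $f^*$ and $h$.

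Partition $\RR^d$ into cubes of diameter $c_1/\Lambda$, with $c_1$ from Lemma \ref{L-jet} for $J=M_0M_1$. Only $\tO(1)$ cubes meet $3\cB$. So w.h.p.\ each such cube with $f^*$-mass at least $3(\log n)/n$ contains an observation. We work on the event that this holds, that all $X_i\in D$, and that Lemma \ref{L-VC} holds for the families $|\nabla v|^2\II_D$ and $(v-s)\II_D$, $s\in\RR$. This event has the stated probability.

\emph{Step 1: from the observations to all of $D$.} For $x\in E_m$, move toward the center of the ellipsoid by putting
\[
y:=\mu_m^*+(1-2\tau/\log n)(x-\mu_m^*).
\]
Then $z_m^*(y)^2\leq2(\log n-\tau)$ and $|x-y|\leq C\eta\sigma_nR$. For small $\eta$, it follows that $B(y,1/\Lambda)\subset U_x$ and $\Lambda|x-y|\leq C\eta\log n$. Also, $f^*\geq ce^\tau/n$ on $B(y,1/\Lambda)$. Hence every ball of radius $c_1/\Lambda$ inside $B(y,1/\Lambda)$ contains an observation.

For each coordinate $l$, apply Lemma \ref{L-jet} to
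\[
F:=h\,\partial_lg_x-g_x\,\partial_lh=g_xh\,\partial_l\log(g_x/h).
\]
There is an observation $X_i\in B(y,1/\Lambda)$ with $|F(x)|\leq n^{C\eta}|F(X_i)|$. Since $|\nabla\log(g_xh)|\leq\Lambda$ on $U_x$, we also have $(g_xh)(X_i)\leq n^{C\eta}(g_xh)(x)$. Dividing and using (\ref{negligible}), we obtain
\begin{equation}\label{supgrad}
\Gamma_\infty:=\sup_D|\nabla v|\leq n^{C\eta}(\Gamma+n^{-2}).
\end{equation}

\emph{Step 2: from the gradient to the variance.} Put $I:=n\int_D|\nabla v|^2f^*$. Lemma \ref{L-VC} gives $I\leq\Gamma^2+C\Gamma_\infty\sqrt{I\log n}+C\Gamma_\infty^2\log n$, so $I\lesssim\Gamma^2+\Gamma_\infty^2$.

The Poincar\'e inequality of \citet{brascamp76}, for a normal density restricted to the convex set $E_m$, states that
\[
\int_{E_m}(v-v_m)^2\phi_m^*\leq\lambda_{\max}(\Sigma_m^*)\int_{E_m}|\nabla v|^2\phi_m^*,
\]
where $v_m$ is the mean of $v$ under the restricted law. The right side is at most $CI/n$. Each $E_m$ contains $B(0,1)$, on which every $\phi_m^*\geq c$, so $|v_m-v_1|^2\leq CI/n$. Choosing at each point the $m$ with the smallest $z_m^*$ shows that $f^*\II_D\leq C\sum_m\phi_m^*\II_{E_m}$. Hence $\int_D(v-v_1)^2f^*\leq CI/n$.

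Let $\bar v:=\int_Dvh/\int_Dh$. It minimizes $s\mapsto\int_D(v-s)^2h$, and $h/f^*\in[1/2,2]$ on $D$. Also, $D$ is star-shaped about the origin with diameter at most $CR$. Therefore
\begin{equation}\label{variance}
n\int_D(v-\bar v)^2f^*\lesssim\Gamma^2+\Gamma_\infty^2,\qquad\sup_D|v-\bar v|\lesssim\Gamma_\infty.
\end{equation}

\emph{Step 3: from the variance to the likelihood.} By Jensen's inequality,
\[
n\bar v\leq n\log\Big(\int_Dg\Big/\int_Dh\Big)\leq-n\log\int_Dh\lesssim e^{-\tau}.
\]
By (\ref{nullfacts}), (\ref{variance}) and the Cauchy--Schwarz inequality,
\[
n\int_D(v-\bar v)f^*=n\int_D(v-\bar v)(f^*-h)\lesssim\Gamma+\Gamma_\infty.
\]
By Lemma \ref{L-VC} and (\ref{variance}), the sum $\sum_i\{v(X_i)-\bar v\}$ differs from the left side by $\tO(\Gamma+\Gamma_\infty)$. Thus $\sum_iv(X_i)\lesssim e^{-\tau}+\Gamma+\Gamma_\infty$. For small $\eta$, the lemma follows from (\ref{supgrad}).
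\end{proof}

\section{Auxiliary results and their proofs}

A family of functions $h_t(y)$ with a Euclidean parameter $t$ is called \emph{definable} if the graph of $(t,y)\mapsto h_t(y)$ is first-order definable in the real field with exponentiation. Every family used above is definable, since it is built by a fixed number of arithmetic operations, exponentials, logarithms and comparisons. Radii and thresholds that depend on $n$ are treated as coordinates of $t$ and are held fixed within the set $T_n$ below.

\begin{lemma}\label{L-VC}
Let $\{h_t\}$ be a definable family. Let $T_n$ be a set of parameters on which each $h_t$ is bounded and $t\mapsto h_t(y)$ is continuous for every $y$. For i.i.d.\ $Z_1,\ldots,Z_n$ with any law, with probability at least $1-n^{-2}$, all $t\in T_n$ satisfy
\[
\Big|\sum_i\{h_t(Z_i)-Eh_t(Z_1)\}\Big|\leq C\left\{\sqrt{n\,Eh_t(Z_1)^2\,\log n}+\|h_t\|_\infty\log n\right\}.
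\]
The constant $C$ depends only on the definable family.
\end{lemma}

\begin{proof}
The real exponential field is o-minimal \citep{wilkie96}, and definable families of sets in an o-minimal structure have finite VC dimension \citep{laskowski92}. Hence $\{sh_t:s\in\RR,\ t\in T_n\}$ is a VC-subgraph class with index bounded independently of $n$. Its members with supremum norm at most one have $L^2$ covering numbers at most $(C/\epsilon)^C$ under every probability measure.

For $r\in[n^{-1/2},1]$, let $V_r$ be the supremum of the absolute centered sums over those members with second moment at most $r^2$. By continuity, this is a countable supremum. The entropy bound of \citet[Proposition 2.1]{gine01} gives $EV_r\leq C(r\sqrt{n\log n}+\log n)$. Talagrand's inequality \citep{massart00} gives $V_r\leq C(EV_r+r\sqrt{nx}+x)$ with probability at least $1-e^{-x}$. Take $x=3\log n$ and a union bound over dyadic $r$, and apply the result to $h_t/\|h_t\|_\infty$.
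\end{proof}

The next lemma is classical.

\begin{lemma}\label{L-indep}
Let $P_j,Q_j$ be complex polynomials on $\RR^d$ such that no two $Q_j$ differ by a constant. If $\sum_jP_je^{Q_j}\equiv0$, then all $P_j=0$.
\end{lemma}

\begin{proof}
Restricting to a generic line reduces the claim to $d=1$. Take a nontrivial relation with the fewest terms; it has at least two. Divide by $e^{Q_1}$ and differentiate until the first term disappears. No other term disappears, because $P'+PQ'\neq0$ when $P\neq0$ and $Q$ is nonconstant. This gives a shorter relation, a contradiction.
\end{proof}

The last lemma uses integration by parts in the manner of the absolute continuity criteria for Dirichlet forms \citep{bouleau91}. Let $\pi(x):=\prod_if^*(x_i)$ on $\RR^{nd}$, let $E$ denote expectation under $\pi$, and put $\cL Y:=\operatorname{div}(\pi\nabla Y)/\pi$.

\begin{lemma}\label{L-parts}
Let $\cY_0,\cY_1$ be nonempty families of $C^2$ functions on $\RR^{nd}$ whose first and second derivatives are uniformly bounded. Suppose that $S_k:=\sup_{Y\in\cY_k}Y$ is finite for $k=0,1$. Put $S:=S_1-S_0$ and $W:=\sup_{Y\in\cY_0\cup\cY_1}|\cL Y|$.
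\begin{itemize}
\item[(a)] For almost every $x$, any sequence $Y_l\in\cY_k$ with $Y_l(x)\to S_k(x)$ satisfies $\nabla Y_l(x)\to\nabla S_k(x)$.
\item[(b)] For all $t\in\RR$ and $\epsilon>0$, $E[\II\{|S-t|\leq\epsilon\}|\nabla S|^2]\leq3\epsilon\,EW$.
\end{itemize}
\end{lemma}

\begin{proof}
Each $S_k$ is Lipschitz, and hence differentiable almost everywhere. Any limit point $\nu$ of $\nabla Y_l(x)$ satisfies $S_k(y)\geq S_k(x)+\nu^\top(y-x)-C|y-x|^2$ for all $y$. At a point of differentiability this forces $\nu=\nabla S_k(x)$, which proves (a).

For (b), we first show that every bounded Lipschitz function $w\geq0$ satisfies
\begin{equation}\label{onesided}
E[\nabla w^\top\nabla S_k]\leq E[wW].
\end{equation}
Choose a countable subfamily $Y_1,Y_2,\ldots$ of $\cY_k$ with supremum $S_k$, and put $S^{(m)}:=m^{-1}\log\sum_{l\leq m}e^{mY_l}$. The weights $\omega_l:=e^{m(Y_l-S^{(m)})}$ sum to one, and
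\[
\cL S^{(m)}=\sum_l\omega_l\cL Y_l+m\Big\{\sum_l\omega_l|\nabla Y_l|^2-\Big|\sum_l\omega_l\nabla Y_l\Big|^2\Big\}\geq-W.
\]
Integration by parts, justified by the Gaussian tails of $\pi$, gives
\[
E[\nabla w^\top\nabla S^{(m)}]=-E[w\cL S^{(m)}]\leq E[wW].
\]
The functions $S^{(m)}$ are uniformly Lipschitz and converge pointwise to $S_k$. Their gradients therefore converge weak-$*$ in $L^\infty$, and (\ref{onesided}) follows.

Now take a smooth nondecreasing Lipschitz function $\psi:\RR\to[0,1]$ with $\psi'\geq1/(3\epsilon)$ on $[t-\epsilon,t+\epsilon]$. Apply (\ref{onesided}) with $w=\psi(S)$ for $k=1$ and with $w=1-\psi(S)$ for $k=0$. Adding the two inequalities gives $E[\psi'(S)|\nabla S|^2]\leq EW$, which proves (b).
\end{proof}

\end{document}
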